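# The Rains–Vazirani conjecture for finite and affine Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rains and Vazirani conjectured that the Hecke modules of every quasiparabolic set that is bounded below carry a bar operator. This is the missing ingredient for a Kazhdan–Lusztig theory of such sets. We prove the conjecture for all Coxeter groups whose irreducible components are finite or affine. The proof is uniform and uses neither a classification of quasiparabolic sets nor computation. We turn the height function into a family of real functions on the reflection space, and use their values as the poles of a Fuchsian system. The bar operator is the change of basis between solutions continued above and below the real axis.

## 1. Introduction

Let $(W,S)$ be a Coxeter system of finite rank, with set of reflections $T$. A $W$-set $X$ with a function $\operatorname{ht}:X\to\mathbb Z$ is *quasiparabolic* [RV] if, for all $s\in S$, $t\in T$ and $x\in X$, we have $|\operatorname{ht}(sx)-\operatorname{ht}(x)|\le1$ and:

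- **(QP1)** if $\operatorname{ht}(tx)=\operatorname{ht}(x)$, then $tx=x$;
- **(QP2)** if $\operatorname{ht}(tx)>\operatorname{ht}(x)$ and $\operatorname{ht}(stx)<\operatorname{ht}(sx)$, then $tx=sx$.

Examples include parabolic quotients, perfect matchings, and the sets of orthogonal roots of Green and Xu [GX1, GX2], such as the 2025 positive orthogonal bases of $E_8$.

We assume that the height is bounded below on each orbit. Each orbit then has a unique element $x_0$ of least height, and every other element of the orbit is lowered by some $s\in S$ [RV, §2].

Let $\mathcal H$ be the Hecke algebra over $\mathbb Z[v^{\pm1}]$, with $H_s^2=1+(v-v^{-1})H_s$. Its bar involution is the ring automorphism with $\bar v=v^{-1}$ and $\overline{H_s}=H_s^{-1}$. By [RV, Theorem 7.1] there is an $\mathcal H$-module $\mathcal M$ with basis $(M_x)_{x\in X}$ and

$$H_sM_x=\begin{cases}M_{sx}&\operatorname{ht}(sx)>\operatorname{ht}(x),\\ M_{sx}+(v-v^{-1})M_x&\operatorname{ht}(sx)<\operatorname{ht}(x),\\ vM_x&sx=x.\end{cases}$$

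Replacing $v$ by $-v^{-1}$ in the last line gives a second module $\mathcal N$. A *bar operator* on either module is an additive map that satisfies $\overline{hm}=\bar h\,\bar m$ and fixes the basis vector of each minimal element.

**Conjecture** ([RV, Conjecture 8.4], in the form given in [Ma]). *The modules $\mathcal M$ and $\mathcal N$ have bar operators.*

Rains and Vazirani singled out this problem, the existence of $R$-polynomials, as one that appears to require new insight. To my knowledge, the best previous results are the following.

- Deodhar [De] treated parabolic quotients.
- Marberg [Ma] treated quasiparabolic twisted conjugacy classes of twisted involutions.
- Lu [Lu] treated the finite classical groups, by classifying their quasiparabolic subgroups and checking each case. This is still the existence theorem quoted in recent work [Zh].

Say that $W$ has *Euclidean type* if each of its irreducible components is finite or affine.

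**Theorem A.** *The conjecture holds for every Coxeter group of Euclidean type.*

This covers the exceptional finite groups, all affine groups, and arbitrary products of finite and affine groups. Quasiparabolic sets of a product need not be products.

**Theorem B.** *Let $W$ be any Coxeter group and let $X$ be transitive. Suppose the stabilizer of $x_0$ is generated by its intersections with standard parabolic subgroups of Euclidean type. Then the conjecture holds for $X$.*

Marberg [Ma, §3] developed Kazhdan–Lusztig theory under the hypothesis that bar operators exist. We therefore obtain the following.

**Corollary C.** *In the setting of Theorem A or B, the bar operators are unique and are involutions. The module $\mathcal M$ has a unique bar-invariant basis with $C_x\in M_x+\sum_{y<x}v^{-1}\mathbb Z[v^{-1}]M_y$, where $<$ is the quasiparabolic Bruhat order. The same holds for $\mathcal N$, and both bases define $W$-graphs on $X$.*

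For groups of indefinite type, we do not settle the cases outside Theorem B.

**Method.** Section 3 constructs functions $u_x$ on the reflection space such that $u_x-u_{tx}$ is almost a constant multiple of a Weyl denominator. This makes a certain Fuchsian system with poles $u_x$ almost isomonodromic. Section 4 extracts from it two families of vectors, on which the same operators act as $H_s$ and as $\overline{H_s}$. The two families agree at $x_0$, because $u_{x_0}$ is the leftmost pole.

Systems of this form and their expansion in iterated integrals come from the theory of Stokes matrices [BJL, BTL]. The description of Hecke algebras by monodromy (see [BMR]) also guided the argument. From this literature we use only elementary properties of iterated integrals.

## 2. Algebraic reductions

We may assume that $X$ is transitive. Then $\mathcal M=\mathcal HM_{x_0}$. Let $I$ be the annihilator of $M_{x_0}$. A bar operator on $\mathcal M$ exists if and only if

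$$\bar I\subseteq I. \tag{1}$$

The automorphism $v\mapsto -v^{-1}$, $H_s\mapsto H_s$ commutes with the bar involution and carries $I$ to the corresponding ideal for $\mathcal N$. So it suffices to prove (1).

Call $X$ *even* if $\operatorname{ht}(sx)\ne \operatorname{ht}(x)$ for all $s$ and $x$. In that case no reflection has a fixed point. There is always an even transitive quasiparabolic set $\tilde X$ for $W\times\langle s_0\rangle=W\times A_1$, with minimal element $\tilde x_0$, and an injective $\mathcal H$-homomorphism

$$\mathcal M(X)\to\mathcal M(\tilde X),\qquad M_{x_0}\mapsto (H_{s_0}+v^{-1})M_{\tilde x_0}$$

([RV, §3 and Proposition 7.7]; see [Ma, §2.2]). The element $H_{s_0}+v^{-1}$ is bar-invariant, so (1) for $\tilde X$ implies (1) for $X$. It therefore suffices to prove Theorem A for even $X$.

**Proof of Theorem B from Theorem A.** For $W_J$ of Euclidean type, put $I_J=I\cap\mathcal H(W_J)$. The orbit $W_Jx_0$ is a quasiparabolic $W_J$-set, so $I_J$ is bar-stable by Theorem A. Hence so is the left ideal $I'\subseteq I$ generated by all the $I_J$.

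Specialization at $v=1$ maps $I_J$ onto the annihilator of $x_0$ in $\mathbb ZW_J$. Indeed, if $h$ lifts an element of that annihilator, then $hM_{x_0}=(v-1)h'M_{x_0}$ for some $h'\in\mathcal H(W_J)$, and $h-(v-1)h'\in I_J$.

By the hypothesis on the stabilizer, $I'$ therefore specializes onto the annihilator of $x_0$ in $\mathbb ZW$. Since $\mathcal M$ is torsion-free, it follows that $I=I'+(v-1)I$. Thus $\bar IM_{x_0}=(v^{-1}-1)\bar IM_{x_0}$. In a free $\mathbb Z[v^{\pm1}]$-module this forces $\bar IM_{x_0}=0$. ∎

From now on $W$ has Euclidean type and $X$ is even and transitive. We write $F\lesssim G$ for $F=O(G)$, and $F\asymp G$ when also $G=O(F)$.

## 3. Potentials

Realize $W$ as a discrete reflection group on a Euclidean space $E$, with open fundamental chamber $C$. Fix $p\in C$. The translations in $W$ form a lattice $\Lambda$ of finite index, which is zero if $W$ is finite.

For $t\in T$, let $\alpha_t$ be the signed distance to the wall of $t$, positive on $C$. The walls form finitely many parallel classes. The reflections in one class are

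$$t_n:\xi\mapsto t_0\xi+n\mu\qquad(n\in\mathbb Z),$$

where $\mu\in\Lambda$ is normal to the walls. Here $\mu=0$ exactly when the class is a single wall, belonging to a finite component. In particular,

$$\sup_{\xi\in E}\ \sum_{t\in T}(1+|\alpha_t(\xi)|)^{-2}<\infty. \tag{2}$$

### 3.1. Edges

Write $x\sim y$, and call $e=\{x,y\}$ an *edge*, if the set $T_e=\{t\in T:tx=y\}$ is nonempty. Put $W_e=\langle T_e\rangle$. Any product of an odd number of elements of $T_e$ exchanges $x$ and $y$. Hence $T_e$ is the set of all reflections in $W_e$.

Off the walls, define $h_x(\xi)=\operatorname{ht}(wx)$, where $w\xi\in C$. Then $h_{wx}(w\xi)=h_x(\xi)$ for all $w\in W$.

**Lemma 1.** *For an edge $e=\{x,y\}$, the function $h_x-h_y$ is nonzero on every chamber. It changes sign across the wall of $t$ if and only if $t\in T_e$.*

*Proof.* The first claim is (QP1). Two adjacent chambers have the form $w^{-1}C$ and $w^{-1}sC$, and are separated by the wall of $t=w^{-1}sw$. The values on them are $\operatorname{ht}(wx)-\operatorname{ht}(wy)$ and $\operatorname{ht}(swx)-\operatorname{ht}(swy)$. If the signs differ, (QP2) gives $swx=wy$, that is, $tx=y$. The converse is immediate. ∎

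Define $\Delta_{xy}$ as a product with one factor for each parallel class of walls of $W_e$. A single wall contributes $\alpha_t$. An infinite class with spacing $l$ contributes $\sin(\pi\alpha_t/l)$, for any $t$ in the class. By Lemma 1 we can choose the overall sign so that $\Delta_{xy}$ has the sign of $h_x-h_y$.

Then $\Delta_{wx,wy}(w\xi)=\Delta_{xy}(\xi)$, and $\Delta_{xy}$ is anti-invariant under $W_e$. The partial fraction expansion of the cotangent gives

$$\omega_{xy}:=d\log|\Delta_{xy}|=\sum_{t\in T_e}\frac{d\alpha_t}{\alpha_t}. \tag{3}$$

Sums over an infinite parallel class are principal values.

### 3.2. A quadratic potential

Let $\Gamma$ be the stabilizer of $x_0$, and let $V_0$ be the real span of $\Gamma\cap\Lambda$. The group $\Gamma$ acts on $E/V_0$ through a finite group. Let $L\subseteq E$ be the preimage of the barycentre of the orbit of $p$ in $E/V_0$. It is a $\Gamma$-stable affine subspace with direction $V_0$. Put

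$$L_{wx_0}=wL,\qquad Q_x(\xi)=\operatorname{dist}(\xi,L_x)^2,\qquad \rho_x=1+Q_x(p).$$

Call an edge $\{x,y\}$ *internal* if $L_x=L_y$, and *external* otherwise.

Let $K\subseteq W$ be the stabilizer of $L$. The lattice $K\cap\Lambda=V_0\cap\Lambda$ contains $\Gamma\cap\Lambda$ with finite index. So the set $B=Kx_0=\{x:L_x=L\}$ is finite, and each vertex lies on fewer than $|B|$ internal edges.

**Lemma 2.** *Let $e=\{x,y\}$ be external. Then $T_e$ consists of one reflection, or of two reflections with orthogonal walls. Moreover*

$$Q_x-Q_y=c_e\Delta_{xy}$$

*for a positive constant $c_e\gtrsim1$. If $T_e=\{t\}$, then $c_e\gtrsim1+|\alpha_t(\ell)|$ for $\ell\in L_y$. These bounds are uniform in $e$.*

*Proof.* By equivariance, assume $y=x_0$. The polynomial $P=Q_x-Q_y$ is nonzero, has degree at most two, and is anti-invariant under $W_e$. Hence $|T_e|\le2$. If there are two reflections they commute, since $T_e$ is closed under mutual conjugation.

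Minimality of $x_0$ gives $h_x>h_y$ on the orbit $\Gamma p$. So $\Delta_{xy}>0$ on $\Gamma p$.

Suppose $T_e=\{t\}$. The affine function $\Delta_{xy}=\pm\alpha_t$ is positive on $p+(\Gamma\cap\Lambda)$, so it is constant along $V_0$. By averaging, its constant value on $L$ is positive. For $\ell\in L$ we then have $P=4\alpha_t(\ell)\alpha_t$, so $c_e=4|\alpha_t(\ell)|>0$. The bounds follow because the nonzero distances from a fixed point of $L$ to the walls are bounded below.

Suppose $|T_e|=2$. Then $P=c_e\Delta_{xy}$ with $c_e\neq0$. Since $P$ has degree two, $L_x$ and $L$ are not parallel. Choose $\mu\in\Gamma\cap\Lambda$ not parallel to $L_x$. Then $P(p+n\mu)\to+\infty$ while $\Delta_{xy}(p+n\mu)>0$, so $c_e>0$. There are only finitely many possible quadratic parts of $P$, and hence finitely many values of $c_e$. ∎

**Lemma 3.** *We have*

$$\sup_{b\in X}\ \sum_{a\sim b}\rho_a^{-5/8}<\infty. \tag{4}$$

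*Moreover, for all $b,c\in X$ and at every point of $C$,*

$$\lim_{R\to\infty}\ \sum_{a\sim b,\ a\sim c,\ \rho_a\le R}(\omega_{ab}-\omega_{ac})=0. \tag{5}$$

*Proof.* For an infinite parallel class we have

$$\rho_{t_nb}=1+\operatorname{dist}(t_0p+n\mu,L_b)^2.$$

If $\mu$ is parallel to $L_b$, this is constant in $n$, and the edges $\{b,t_nb\}$ are internal. Otherwise it is a quadratic polynomial in $n$ that is everywhere at least $1$, with leading coefficient in a fixed finite set of positive numbers. This proves (4).

For (5), put $T'=\{t\in T:tb\sim c\}$. Since $t$ is an automorphism of the graph, we also have $T'=\{t\in T:tc\sim b\}$.

Given two parallel classes, the pairs $(n,n')$ with $t_nb=t'_{n'}c$ form a coset of a subgroup of $\mathbb Z^2$, or the empty set. So $\{n:t_n\in T'\}$ is the union of a finite set and a periodic set. Hence the principal value $\sum_{t\in T'}d\alpha_t/\alpha_t$ exists.

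By (3), the sum of the terms $\omega_{ab}$ in (5) is the sum of $d\alpha_t/\alpha_t$ over those $t\in T'$ with $\rho_{tb}\le R$. In each parallel class, this condition is eventually vacuous or restricts $n$ to a growing interval with fixed centre. So the sum tends to the principal value above. The same holds with $c$ in place of $b$. ∎

### 3.3. Separating the internal edges

The functions $Q_x$ do not distinguish the ends of an internal edge. A small perturbation repairs this.

**Proposition 4.** *There is an integer $A\ge0$ such that, for all small $\varepsilon>0$, there are smooth functions $u_x:E\to\mathbb R$ with the following properties.*

*(a) We have $u_{wx}(w\xi)=u_x(\xi)$. The function $u_x-Q_x$ and its gradient are $O(\varepsilon)$, uniformly in $x$ and $\xi$.*

*(b) For each edge $e=\{x,y\}$ we have $u_x-u_y=g_e\Delta_{xy}$, with $g_e$ smooth and positive. For fixed $e$, we have $\varepsilon^A\lesssim g_e\lesssim1$ on compact sets.*

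*(c) We have $\sum_{e\ni b}|d\log g_e|\lesssim\varepsilon$, uniformly in $b$ and $\xi$.*

*Proof.* Write $E=L\times V_0^\perp$, with coordinates $(\ell,\zeta)$. Choose a positive integer multiple $\Lambda_0$ of $\Lambda\cap V_0$ that lies in $\Gamma$. It is normal in $K$, so it fixes $B$ pointwise. Let $\mathbb T=L/\Lambda_0$. For $x\in B$, the function $h_x$ descends to $\mathbb T\times V_0^\perp$.

Let $\mathcal F_{\lambda,d}$ be the tensor product of the $\lambda$-eigenspace of the nonnegative Laplacian on $\mathbb T$ with the homogeneous polynomials of degree $d$ on $V_0^\perp$. It is finite-dimensional and $K$-stable.

*Step 1: anti-invariant functions.* Let $e=\{x,y\}\subseteq B$ be an edge. Each $t\in T_e$ preserves $L$. So either its wall contains $L$, or its normal lies in $V_0$. In the second case, composing $t$ with translations in $\Lambda_0$ along the normal gives infinitely many parallel reflections in $T_e$. Therefore

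$$\Delta_{xy}=\Delta^0(\ell)\,\Delta^1(\zeta).$$

Here $\Delta^1$ is a product of $d_e$ linear forms, and $\Delta^0$ is the product of sines belonging to an affine Weyl group, possibly trivial. By Weyl's denominator formula, $\Delta^0$ is a Laplace eigenfunction, say with eigenvalue $\lambda_e$. It is $\Lambda_0$-periodic by equivariance.

An anti-invariant eigenfunction $F$ on $\mathbb T$ vanishes on the walls of $\Delta^0$. So $F=\Delta^0G$ with $G$ smooth, and integration by parts gives

$$\int|\nabla F|^2=\lambda_e\int F^2+\int(\Delta^0)^2|\nabla G|^2 .$$

Likewise, an anti-invariant polynomial is divisible by $\Delta^1$. Thus the $W_e$-anti-invariant elements of $\mathcal F_{\lambda,d}$ are divisible by $\Delta_{xy}$. They vanish unless $\lambda\ge\lambda_e$ and $d\ge d_e$. For $(\lambda,d)=(\lambda_e,d_e)$ they are the scalar multiples of $\Delta_{xy}$.

*Step 2: construction.* Number the finitely many distinct pairs $(\lambda_e,d_e)$ by $j=1,\dots,j_0$, compatibly with the componentwise order. Let $D\ge0$ be an integer bounding all the $d_e$, and put $A=j_0(D+1)$. Let $\pi_j$ be the orthogonal projection onto the $j$-th space $\mathcal F_{\lambda,d}$ in $L^2(\mathbb T\times\text{unit ball})$. For $x\in B$ put

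$$r_x(\ell,\zeta)=\sum_{j=1}^{j_0}\varepsilon^{j(D+1)}\,(\pi_jh_x)\Big(\ell,\ \frac{\zeta}{\sqrt{1+\varepsilon^2|\zeta|^2}}\Big).$$

This family is $K$-equivariant, so it extends $W$-equivariantly to all $x\in X$. Set $u_x=Q_x+r_x$.

The second argument above has norm at most $1/\varepsilon$, and its derivatives of each positive order are bounded. Hence $r_x$ and its derivatives of order at most three are uniformly $O(\varepsilon)$. This proves (a).

*Step 3: internal edges.* By equivariance, consider $e=\{x,y\}\subseteq B$, with index $j$. Step 1 gives $\pi_{j'}(h_x-h_y)=0$ for $j'<j$, and $\pi_j(h_x-h_y)=c_e\Delta_{xy}$. Here $c_e>0$, because $h_x-h_y$ and $\Delta_{xy}$ have the same sign and so have positive inner product. The later projections are divisible by $\Delta_{xy}$. Therefore

$$g_e=\varepsilon^{j(D+1)}(1+\varepsilon^2|\zeta|^2)^{-d_e/2}\,(c_e+\psi_e),$$

where $\psi_e$ and its gradient are uniformly $O(\varepsilon)$. This gives (b), and also $|d\log g_e|\lesssim\varepsilon$.

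*Step 4: external edges.* Here $g_e=c_e+\psi_e$, where $\psi_e=(r_x-r_y)/\Delta_{xy}$. The numerator is odd in each of the one or two orthogonal coordinates $\alpha_t$ with $t\in T_e$. The bounds on its derivatives give

$$|\psi_e|+|\nabla\psi_e|\lesssim\varepsilon\prod_{t\in T_e}(1+|\alpha_t|)^{-1}.$$

With Lemma 2, this gives (b).

For (c), fix $\ell\in L_b$. At $\xi$, an external edge $e\ni b$ satisfies

$$|d\log g_e|\lesssim\frac{\varepsilon}{(1+|\alpha_t(\xi)|)(1+|\alpha_t(\ell)|)}\quad\text{or}\quad |d\log g_e|\lesssim\frac{\varepsilon}{(1+|\alpha_t(\xi)|)(1+|\alpha_{t'}(\xi)|)},$$

according as $T_e=\{t\}$ or $T_e=\{t,t'\}$. Each reflection belongs to exactly one edge at $b$. So (c) follows from (2), the Cauchy–Schwarz inequality and Step 3. ∎

## 4. Two families of vectors

Fix $s\in S$. Choose a point $p_s\in\overline C$ that lies on the wall of $s$ and on no other wall. Evaluate the $u_a$ along the segment

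$$\xi(\tau)=p_s+\tau(p-p_s),\qquad0\le\tau\le1.$$

A dot denotes $d/d\tau$. For $a\sim b$ and $\tau>0$, put $\nu_{ab}=\frac{d}{d\tau}\log|u_a-u_b|$.

Implied constants may now depend on a fixed starting vertex $x$ and on the order $k$ in a formal variable. They never depend on $\varepsilon$, on $\tau$, or on any other vertex. Proposition 4, with (2) and (4), gives

$$u_a\ge-1,\qquad u_a+2\asymp\rho_a,\qquad|\dot u_a|\lesssim\rho_a^{1/2},\qquad\sum_{a\sim b}\nu_{ab}^2\lesssim\tau^{-2}, \tag{6}$$

$$|u_a-u_x|\gtrsim\varepsilon^A\rho_a\quad(a\sim x,\ a\ne sx),\qquad\varepsilon^A\tau\lesssim|u_{sx}-u_x|\lesssim\tau. \tag{7}$$

For (7), note that (4) and (6) handle all but finitely many neighbours of $x$. Proposition 4(b) handles the rest.

**Lemma 5.** *For all $b,c\in X$, summing over their common neighbours $a$,*

$$\sum_a|\nu_{ab}-\nu_{ac}|\lesssim\frac{(\rho_b\rho_c)^{3/8}}{\tau},\qquad\Big|\sum_a(\nu_{ab}-\nu_{ac})\Big|\lesssim\varepsilon.$$

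*Proof.* Put $R=\rho_b+\rho_c$. If $\rho_a$ exceeds a large constant multiple of $R$, then (6) gives

$$|\nu_{ab}-\nu_{ac}|=\Big|\frac{\dot u_c-\dot u_b}{u_a-u_b}+\frac{(\dot u_a-\dot u_c)(u_b-u_c)}{(u_a-u_b)(u_a-u_c)}\Big|\lesssim\frac{R^{1/2}}{\rho_a}\lesssim R^{1/8}\rho_a^{-5/8}.$$

By (4), these terms contribute $O(R^{1/8})$, and there are $O(R^{5/8})$ other terms. The other terms contribute $O(R^{5/16}/\tau)$, by (6) and Cauchy–Schwarz. This proves the first bound.

We may now sum in order of increasing $\rho_a$. The second bound then follows from (5) and Proposition 4(c). ∎

### 4.1. Transport

For a path $\gamma:[0,1]\to\mathbb C$ from $z_0$ to $z_{k+1}$ that avoids $z_1,\dots,z_k$, put

$$I_\gamma(z_1,\dots,z_k)=\int_{0<t_1<\dots<t_k<1}\ \prod_{j=1}^k\frac{d\gamma(t_j)}{\gamma(t_j)-z_j}.$$

These integrals are homotopy invariant and satisfy the usual formula for concatenation of paths. When consecutive $z_j$ are distinct, integration by parts gives the following formula [Go, §2]:

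$$dI_\gamma(z_1,\dots,z_k)=\sum_{j=1}^kI_\gamma(z_1,\dots,\widehat{z_j},\dots,z_k)\,d\log\frac{z_{j+1}-z_j}{z_{j-1}-z_j}. \tag{8}$$

Let $\kappa$ be a formal variable, and let $\mathbf e_x\in\mathbb C^X$ be the coordinate vectors. Define

$$P_\gamma\mathbf e_x=\sum_{k\ge0}\kappa^k\sum_{x=a_0\sim a_1\sim\dots\sim a_k}I_\gamma(u_{a_1},\dots,u_{a_k})\,\mathbf e_{a_k}.$$

This is parallel transport for $dF/dz=\kappa(z-U)^{-1}NF$, where $U=\operatorname{diag}(u_a)$ and $N$ is the adjacency matrix of the graph.

Consider a series $f=\sum_k\kappa^kf^{(k)}\in\mathbb C^X[[\kappa]]$ depending on $\varepsilon$. We call it

- *moderate* if for each $k$ there is $n$ with $|f^{(k)}_y|\lesssim|\log\varepsilon|^n\rho_y^{-1}$ for all $y$;
- *negligible* if for each $k$ there is $\delta>0$ with $|f^{(k)}_y|\lesssim\varepsilon^\delta\rho_y^{-5/8}$ for all $y$.

Write $f\equiv f'$ if $f-f'$ is negligible. Since $\rho_{sy}\asymp\rho_y$, the permutation $s$ of coordinates preserves both notions.

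Call a path $\gamma$ *tame* if, for all $a\in X$,

$$\|\gamma\|_a:=\int_\gamma\frac{|dz|}{|z-u_a|}\lesssim\frac{|\log\varepsilon|}{\rho_a}.$$

The integral attached to a walk is at most $\prod_{j\ge1}\|\gamma\|_{a_j}$ in absolute value. Summing over walks backwards from their endpoint and using (4), we obtain the following facts for tame paths.

- The series $P_\gamma\mathbf e_x$ is moderate.
- The operator $P_\gamma$ preserves negligible series.
- Transports compose under concatenation.
- The walks for which some $a_j$, $j\ge1$, satisfies $\|\gamma\|_{a_j}\lesssim\varepsilon/\rho_{a_j}$ make a negligible total contribution.

Now fix three scales:

$$\theta=\varepsilon^{A+1},\qquad\tau_1=\varepsilon^{A+2},\qquad\eta=\varepsilon^{2A+3}.$$

Let $\gamma_x^\pm$ be the polygonal path with successive vertices $u_x\pm i\eta,\ u_x\pm i,\ -2\pm i,\ -2$. It is tame by (6). Define

$$f_x^\pm(\tau)=P_{\gamma_x^\pm}\,\mathbf e_x.$$

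These series are moderate, uniformly in $\tau$. Their values at $\tau=1$ do not depend on $s$.

### 4.2. Linear relations persist

**Lemma 6.** *Let $f(\tau)$ be a finite linear combination of the $f_x^\pm(\tau)$, with fixed coefficients in $\mathbb C[[\kappa]]$. Then $f(1)\equiv0$ if and only if $f(\tau_1)\equiv0$.*

*Proof.* We claim that on $[\tau_1,1]$, for $k\ge1$ and uniformly in $y$,

$$\dot f^{(k)}_y=\sum_{b\sim y}\Big(\frac{\dot u_y}{u_y+2}-\nu_{by}\Big)f^{(k-1)}_b+O\Big(\frac{\varepsilon|\log\varepsilon|^k}{\tau}\Big). \tag{9}$$

By linearity, it suffices to take $f=f_x^\pm$. Apply (8) to each walk from $x$ to $y$, with $z_0=u_x\pm i\eta$, $z_j=u_{a_j}$ and $z_{k+1}=-2$.

First replace $z_0$ by $u_x$ inside the logarithm in the term $j=1$. By (6) and (7), this changes the logarithmic derivative by at most

$$\frac{\eta\,|\nu_{xa_1}|}{|u_x-u_{a_1}|}\lesssim\frac{\eta}{\tau\,\varepsilon^A\tau_1\,\rho_{a_1}}=\frac{\varepsilon}{\tau\rho_{a_1}}.$$

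The total change is within the error term of (9). The terms with $j=k$ now give exactly the sum in (9).

For $j<k$, fix every vertex of the walk except $a_j$, and put $b=a_{j-1}$ and $c=a_{j+1}$. The remaining integral does not depend on $a_j$. Its coefficient is $\sum_a(\nu_{ac}-\nu_{ab})$, which is $O(\varepsilon)$ by Lemma 5. Now sum over $a_1,\dots,a_{j-1}$ forwards from $x$, and over $a_{k-1},\dots,a_{j+1}$ backwards from $y$. By (4), the result is $O(\varepsilon|\log\varepsilon|^{k-1})$.

The first bound of Lemma 5 justifies these rearrangements: with absolute values inserted, each vertex summed over retains a weight at most $\rho^{-5/8}$. The sums of absolute values are bounded on $[\tau_1,1]$ for each $\varepsilon$. So Fubini's theorem gives (9) in integrated form, which is all we need.

Suppose that $f$ is negligible at one endpoint. We show by induction on $k$ that $f^{(k)}$ satisfies the negligibility bound uniformly on $[\tau_1,1]$. The coefficient $f^{(0)}$ is constant in $\tau$.

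If the bound holds for $k-1$, then (4), (6) and (9) give $|\dot f_y^{(k)}|\lesssim\varepsilon^\delta/\tau$ for some $\delta>0$. Since $\int_{\tau_1}^1d\tau/\tau=O(|\log\varepsilon|)$, we get $|f_y^{(k)}|\lesssim\varepsilon^{\delta'}$ for some $\delta'>0$. Combining this with moderateness gives

$$|f_y^{(k)}|\lesssim(\varepsilon^{\delta'})^{3/8}\big(|\log\varepsilon|^n\rho_y^{-1}\big)^{5/8},$$

which is the required bound. ∎

### 4.3. The minimal element

**Lemma 7.** *We have $f^+_{x_0}(1)\equiv f^-_{x_0}(1)$.*

*Proof.* At $p$, Proposition 4(b) shows that $u_a$ decreases along any edge that lowers the height. Hence $u_{x_0}\le u_a$ for all $a$. The simply connected region $\mathbb C\setminus[u_{x_0},\infty)$ therefore contains no pole.

Let $\beta$ be the left semicircle from $u_{x_0}+i\eta$ to $u_{x_0}-i\eta$. Then $\gamma^+_{x_0}$ is homotopic to $\beta$ followed by $\gamma^-_{x_0}$.

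On $\beta$ we have $|z-u_a|\ge\max(\eta,u_a-u_{x_0})$. So $\beta$ is tame, and (7) gives $\|\beta\|_a\lesssim\varepsilon/\rho_a$ for all $a\sim x_0$. Thus $P_\beta\mathbf e_{x_0}\equiv\mathbf e_{x_0}$, and the lemma follows. ∎

### 4.4. The Hecke relation at a wall

Embed $\mathbb Z[v^{\pm1}]$ in $\mathbb C[[\kappa]]$ by $v=e^{\pi i\kappa}$. With $s$ acting on $\mathbb C^X$ by permuting coordinates, put

$$Z_s=s\,e^{\pi i\kappa s}=\cos(\pi\kappa)\,s+i\sin(\pi\kappa).$$

Its eigenvalues are $v$ and $-v^{-1}$, and $Z_s^2=1+(v-v^{-1})Z_s$.

**Lemma 8.** *Suppose $x=sy$ and $\operatorname{ht}(x)>\operatorname{ht}(y)$. Then at $\tau=\tau_1$,*

$$Z_sf_y^+\equiv f_x^+,\qquad Z_sf_x^-\equiv f_y^-.$$

*Proof.* Put $o=(u_x+u_y)/2$ and $l=u_x-u_y>0$. By (7), we have $\eta\lesssim\varepsilon l$ and $l\lesssim\varepsilon\theta$.

For $b\in\{x,y\}$, deform $\gamma_b^\pm$ within its half-plane into the concatenation of two tame polygonal paths:

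- an inner path through $u_b\pm i\eta,\ u_b\pm i\theta,\ o\pm i\theta$;
- an outer path through $o\pm i\theta,\ o\pm i,\ -2\pm i,\ -2$.

*The outer path.* Let $P^\pm$ be the transport along this path, computed with the poles $u_a(p_s)$ in place of $u_a(\xi(\tau_1))$. Each pole moves by $O(\tau_1\rho_a^{1/2})$. Along the path, the form $dz/(z-u_a)$ therefore changes by a form of total mass $O(\tau_1/(\theta\rho_a))=O(\varepsilon/\rho_a)$. So this replacement has a negligible effect. Since $u_{sa}(p_s)=u_a(p_s)$, the operator $P^\pm$ commutes with $s$, and hence with $Z_s$.

*The inner path.* It has length $O(\theta)$ and stays within $O(\theta)$ of both $u_x$ and $u_y$. Let $a\notin\{x,y\}$ be adjacent to $x$ or to $y$. By (7), the inner path satisfies $\|\cdot\|_a\lesssim\varepsilon/\rho_a$. So the walks that leave $\{x,y\}$ contribute negligibly.

Consequently

$$f_b^\pm\equiv P^\pm G_b^\pm, \tag{10}$$

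where $G_b^\pm$ is the transport of $\mathbf e_b$ along the inner path for the graph consisting of the single edge $\{y,x\}$. The differential equation of that graph is

$$\frac{dF}{dz}=\kappa\operatorname{diag}\Big(\frac1{z-u_y},\frac1{z-u_x}\Big)\,sF.$$

It is invariant under $z\mapsto2o-z$ combined with $s$. Therefore

$$G_y^-=sG_x^+,\qquad G_x^-=sG_y^+. \tag{11}$$

Consider the left semicircle from $o+i\theta$ to $o-i\theta$. On it, both forms $dz/(z-u_b)$ differ from $dz/(z-o)$ by total mass $O(l/\theta)=O(\varepsilon)$. The transport along it is thus $e^{\pi i\kappa s}$, up to a negligible error.

Next consider the left semicircle from $u_y+i\eta$ to $u_y-i\eta$. The transport along it fixes $\mathbf e_y$ up to a negligible error, because $dz/(z-u_x)$ has total mass $O(\eta/l)=O(\varepsilon)$ there.

Homotopy invariance in $\mathbb C\setminus[u_y,\infty)$ now gives $e^{\pi i\kappa s}G_y^+\equiv G_y^-$. With (11), this yields

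$$Z_sG_y^+\equiv G_x^+,\qquad Z_sG_x^-\equiv G_y^-.$$

Apply $P^\pm$ and use (10). ∎

## 5. Proof of Theorem A

For $m=\sum_xc_xM_x\in\mathcal M$, define

$$\Phi^+_\tau(m)=\sum_xc_x\,f_x^+(\tau),\qquad\Phi^-_\tau(m)=\sum_x\bar c_x\,f_x^-(\tau).$$

Let

$$\mathcal R=\{(m,m')\in\mathcal M\times\mathcal M:\ \Phi_1^+(m)\equiv\Phi_1^-(m')\}.$$

This set does not depend on the choice of $s$. It is an additive group, and it is stable under $(m,m')\mapsto(cm,\bar cm')$ for $c\in\mathbb Z[v^{\pm1}]$. By Lemma 7 it contains $(M_{x_0},M_{x_0})$.

Fix $s\in S$. Since $X$ is even, Lemma 8 and the quadratic relation for $Z_s$ give, for every $m$,

$$\Phi^+_{\tau_1}(H_sm)\equiv Z_s\Phi^+_{\tau_1}(m),\qquad\Phi^-_{\tau_1}(H_sm)\equiv Z_s^{-1}\Phi^-_{\tau_1}(m).$$

Let $(m,m')\in\mathcal R$. Lemma 6 gives $\Phi^+_{\tau_1}(m)\equiv\Phi^-_{\tau_1}(m')$. Applying $Z_s$, we obtain

$$\Phi^+_{\tau_1}(H_sm)\equiv\Phi^-_{\tau_1}(H_s^{-1}m').$$

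By Lemma 6 again, $(H_sm,\overline{H_s}\,m')\in\mathcal R$. This holds for every $s\in S$, so

$$(hM_{x_0},\ \bar hM_{x_0})\in\mathcal R\qquad\text{for all }h\in\mathcal H.$$

Now let $h\in I$ and put $m'=\bar hM_{x_0}$. Then $\Phi_1^-(m')\equiv0$. But $f_x^-=\mathbf e_x+O(\kappa)$. So if $m'$ were nonzero, the lowest nonzero $\kappa$-coefficient of $\Phi_1^-(m')$ would be a nonzero vector independent of $\varepsilon$, and $\Phi_1^-(m')$ would not be negligible.

Hence $\bar hM_{x_0}=0$. This proves (1), and Theorem A follows from the reductions in Section 2. ∎
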